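\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\scri}{\mathcal I^+}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{Extraction of the News without angular derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a scheme for computing the Bondi news from a characteristic
simulation in which no angular derivative of the numerical data is taken.
It works in any Bondi-Sachs gauge, with no condition on the initial slice.
Its input consists of values and first radial derivatives at $\scri$ of the
usual characteristic variables. We prove that input errors of maximum size
$\delta$, however rough, give an error $O(\delta)$ in the $L^p$ norm of the
news on each cut, for every finite $p$. The constant does not grow with time
or with resolution. Only the Lorentz frame and the Bondi time drift, and they
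do so at the smallest possible rates. We also prove that no method based on
the five fields of the standard news formula has this accuracy. For solutions
with $s$ bounded angular derivatives the best possible error from those
fields is of order $\delta^{1-2/s}$, and a version of our scheme attains it.
\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

The waveform models used in gravitational wave astronomy are calibrated to
numerical simulations, and they inherit the errors of those simulations. Part
of the error is made in evolving the spacetime. Another part is made
afterwards, when the radiation is extracted from the computed metric. This
paper is about the second part. We ask whether the waveform can be made as
accurate as the metric data from which it is obtained.

A characteristic code includes future null infinity ($\scri$) in its domain,
and there the radiation is described exactly by the Bondi news
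\cite{bondi,sachs}. The coordinates of the code are fixed at an inner
boundary, so they are not inertial at $\scri$. The standard expression for
the news in such coordinates is due to Bishop {\it et al.}\ \cite{hpn}, with
a correction by Babiuc {\it et al.}\ \cite{bbsw}. It contains two angular
derivatives of the metric function $\beta$ and of a conformal factor
$\omega$. The latter is usually found by integrating the divergence of the
shift $U$ in time.

Bishop and Deshingkar \cite{bd} transformed the metric directly to Bondi
coordinates instead. Deshingkar \cite{desh} improved their method by using a
fixed Bondi grid and, in the spirit of \cite{gomez}, auxiliary variables for
the derivatives of $U$. He found second order convergence in tests with
analytic input. His scheme needs a round metric on the initial cut, and he
observed that news calculations generally involve at least three angular
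derivatives of $U$. Spectral codes followed \cite{handmer,barkett}. The
SpECTRE code \cite{mst,spectre} transforms to inertial angles during the
evolution, and its news formula takes two angular derivatives of
$e^{2\beta}$. Da Re {\it et al.}\ \cite{dare} obtain its initial angles from
a Beltrami problem. In hyperboloidal evolutions, Zhu and \"Ost\"or \cite{zhu}
solve for $\omega$ on every cut, transport only the remaining $l=1$ freedom,
and compute the news from the Ricci tensor of the rescaled metric.

All these methods differentiate numerical data on the sphere, so their
accuracy depends on the smoothness of the numerical error as well as on its
size \cite{bbsw,winicour}. An error of size $\delta$ at multipole $l$ becomes
$\delta l^2$ after two derivatives. If $\omega$ is evolved, an error in $U$
also accumulates, and after a time $u$ it contributes about $\delta l^3u$.

Here we present a scheme which has neither kind of amplification. The
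Einstein equations make certain combinations of angular derivatives equal to
radial expansion coefficients of the metric. We show that, after a conformal
map of the cut to the unit sphere, these combinations determine the whole
news through bounded operators. We then prove three results.
\begin{enumerate}
\item Input errors of maximum size $\delta$ give an error $O(\delta)$ in the
news on each cut, uniformly in time (Theorem~\ref{t-cut}). The errors need
not be continuous or satisfy any constraint. An inexact angular map adds only
a multiple of $\sup|\tilde J_0|$, where $\tilde J_0$ is the quantity used as
an accuracy monitor in \cite{bd,desh}.
\item Three generators of $\scri$ suffice to refer the waveform to one fixed
Bondi frame. The frame drifts like $\delta u$ and the Bondi time like
$\delta u^2$ (Theorem~\ref{t-frame}). Neither rate can be improved.
\item The order $\delta$ is optimal, and every method which reads only the
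fields of the standard formula loses a power of $\delta$, whatever smoothing
it uses. We find this power exactly (Theorem~\ref{t-opt}).
\end{enumerate}
To our knowledge no earlier scheme has been shown to have these properties.

Several ingredients are known. We take the news formula and the asymptotic
field equations from \cite{hpn,bbsw}, which also give an elliptic equation
for $\omega$. The Beltrami equation and the uniformization of each cut appear
in \cite{dare} and \cite{zhu}. The closest idea is that of Geroch
\cite{geroch} and of Frauendiener and Stevens \cite{fs}, who obtain the gauge
part of the news from the curvature of the cut through a first order elliptic
equation. Their equation contains the connection of the cut, which in a
Bondi-Sachs code has to be found by differentiating the metric. Our estimates
rest on the Ahlfors-Bers theory of quasiconformal maps
\cite{ab,ahlfors,aim}.

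Section~\ref{s-not} fixes the notation. In Sec.~\ref{s-coo} we carry out the
coordinate transformation and derive the new expression for the news, and in
Sec.~\ref{s-proc} we describe the scheme. Section~\ref{s-res} contains the
error estimates and the exact solutions which show that they are sharp. We
conclude in Sec.~\ref{s-con}. Two lemmas are proved in the Appendix.

\section{Notation}
\label{s-not}

We consider vacuum metrics of the Bondi-Sachs form \cite{bondi,sachs,hpn}
\begin{equation}
ds^2=-e^{2\beta}\frac Vr\,du^2-2e^{2\beta}du\,dr
+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),
\end{equation}
where $\det h_{AB}=\det q_{AB}$ and $q_{AB}$ is the unit sphere metric. In a
stereographic coordinate $\zeta$ the latter is $4|d\zeta|^2/P^2$, with
$P=1+|\zeta|^2$. The dyad $q^A\partial_A=P\partial_{\bar\zeta}$ satisfies
$q^A\bar q_A=2$. We write $J=q^Aq^Bh_{AB}/2$ and $K=(1+|J|^2)^{1/2}$.

The operators $\eth$ and $\bar\eth$ are the covariant derivatives of the unit
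sphere along $q^A$ and $\bar q^A$. On scalars $\bar\eth\eth$ is the Laplacian
$\Delta$. The spin-weighted harmonics obey \cite{goldberg}
\begin{equation}
\eth\,{}_sY_{lm}=\sqrt{(l-s)(l+s+1)}\;{}_{s+1}Y_{lm},\qquad
\bar\eth\,{}_sY_{lm}=-\sqrt{(l+s)(l-s+1)}\;{}_{s-1}Y_{lm}.
\label{e-ladder}
\end{equation}
A unit of length is fixed throughout. All norms and Jacobians refer to the
unit sphere, and $\|\cdot\|_p$ is the $L^p$ norm.

We also use $Q_A=r^2e^{-2\beta}h_{AB}\partial_rU^B$ and $w=V/r^2$. (The
variable called $W$ in \cite{mst} is $w-1/r$.) We assume that the fields are
smooth in $\ell=1/r$ at $\scri$, and expand
\begin{gather}
h_{AB}=H_{AB}+\ell c_{AB}+O(\ell^2),\qquad
\beta=\beta_0+O(\ell^2),\qquad U^A=U_0^A+O(\ell),\nonumber\\
Q_A=Q_{0A}+\ell Q_{1A}+O(\ell^2),\qquad w=w_0+\ell w_1+O(\ell^2).
\end{gather}
The determinant condition gives $H^{AB}c_{AB}=0$. With a dot for
$\partial_u$, we group the coefficients as
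\begin{equation}
\mathcal S=(H,\,c,\,\dot c,\,\beta_0,\,U_0),\qquad
\mathcal A=(\dot H,\,Q_0,\,Q_1,\,w_0,\,w_1).
\end{equation}
The standard news formula uses the five fields $\mathcal S$. Our scheme uses
all ten. They are algebraic in the values at $\scri$ of $\beta$ and $U$, and
in the values and first $\ell$ derivatives of $J$, $\partial_uJ$, $Q$ and
$w$. The system of \cite{mst} computes these six variables on every slice.

Let $D_A$ and $\mathcal R$ be the connection and scalar curvature of
$H_{AB}$. The vacuum equations imply
\begin{gather}
Q_{0A}=-2D_A\beta_0,\qquad w_0=D_AU_0^A,\qquad
w_1=\tfrac12e^{2\beta_0}\mathcal R+D^AD_Ae^{2\beta_0},\label{e-Qw}\\
\dot H_{AB}+\mathcal L_{U_0}H_{AB}=w_0H_{AB},\label{e-Hdot}\\
Q_{1A}=D^Bc_{AB}.\label{e-Q1}
\end{gather}
Equations (\ref{e-Qw}) and (\ref{e-Hdot}) are Eqs.~(3.9), (3.10) and (3.12)
of \cite{bbsw}. Equation (\ref{e-Q1}) is the $r^0$ term of the hypersurface
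equation \cite{hpn}
\[
\partial_r(r^2Q_A)=2r^4\partial_r(r^{-2}\partial_A\beta)
-r^2h^{BC}D^{(h)}_C\partial_rh_{AB},
\]
where $D^{(h)}$ is the connection of $h_{AB}$. From Eq.~(\ref{e-Qw}) we get
\begin{equation}
\kappa\equiv e^{-2\beta_0}w_1-H^{AB}Q_{0A}Q_{0B}
=\tfrac12\mathcal R+2D^AD_A\beta_0 .
\label{e-kappa}
\end{equation}
The scheme always evaluates $\kappa$ from its definition, which is algebraic.

\section{Coordinate transformation}
\label{s-coo}

We call a homeomorphism of the sphere \emph{normalized} if it preserves
orientation and fixes the points $(\zeta_1,\zeta_2,\zeta_3)=(0,1,\infty)$.
The metric $H_{AB}$ of a cut $u={\rm const}$ is proportional to
$|d\zeta+\mu\,d\bar\zeta|^2$, where $\mu=J/(1+K)$ at $\ell=0$. The Beltrami
equation
\begin{equation}
\partial_{\bar\zeta}f=\mu\,\partial_\zeta f
\label{e-belt}
\end{equation}
has a unique normalized solution $f=f_u$, which maps the cut conformally onto
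the unit sphere. Since $\det H=\det q$,
\begin{equation}
f^*q=\omega^2H,\qquad \omega^2=\Jac f .
\end{equation}

The generators of $\scri$ are the curves $dx^A/du=U_0^A$. The Bondi angles
$y=G_u(x)$ are constant along them, and we choose $G_0=f_0$. By
Eq.~(\ref{e-Hdot}) the flow along the generators is conformal, so $G_u$ is
conformal for every $u$. Hence
\begin{equation}
G_u=\Lambda_u\circ f_u
\end{equation}
for a M\"obius map $\Lambda_u$, that is, a Lorentz transformation. If
$x_i(u)$ is the generator which starts at $\zeta_i$, then $\Lambda_u$ is
determined by
\begin{equation}
\Lambda_u\big(f_u(x_i(u))\big)=\zeta_i,\qquad i=1,2,3.
\label{e-three}
\end{equation}

Put $\omega_G^2=\Jac G_u$ and $\alpha=\omega_Ge^{2\beta_0}$. The Bondi time
is $\tilde u(u,y)=\int_0^u\alpha\,du'$, integrated at fixed $y$. The news at
the point $(u,y)$ is given by Eq.~(3.21) of \cite{bbsw},
\begin{equation}
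N=\tfrac14q^Aq^B\,G_{u*}\Big[e^{-2\beta_0}\Big\{\dot c_{AB}
+\mathcal L_{U_0}c_{AB}-\tfrac12c_{AB}D_CU_0^C
+2\omega_GD_A\big(\omega_G^{-2}D_B\alpha\big)\Big\}\Big],
\label{e-std}
\end{equation}
where the star denotes the push-forward of a tensor. In Bondi coordinates
this reduces to $N=\frac12\partial_u\partial_\ell J$.

We first separate off the Lorentz transformation. Let $N^f$ and
$\alpha^f=\omega e^{2\beta_0}$ be defined in the same way as $N$ and
$\alpha$, with $f_u$ in place of $G_u$. From now on scalars are regarded as
functions on the target sphere of $f$. The symmetric trace-free part of
$\omega^2D_A(\omega^{-2}D_B\alpha^f)$ is the trace-free Hessian of $\alpha^f$
in the metric $\omega^2H$. Therefore
\begin{equation}
2N^f=\tfrac12e^{-2\beta_0}q^Aq^Bf_*\big[\dot c+\mathcal L_{U_0}c
-\tfrac12w_0c\big]_{AB}+\frac{\eth^2\alpha^f}{\alpha^f}.
\label{e-Nf}
\end{equation}
Write $\Lambda_u^*q=\Theta^2q$, so that $\omega_G=\Theta\omega$. The function
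$\Theta^{-1}$ contains only $l\le1$ harmonics, and so
\[
\Theta^2\eth\big[\Theta^{-2}\eth(\Theta\alpha^f)\big]
=\Theta\,\eth^2\alpha^f-\Theta^2\alpha^f\eth^2\Theta^{-1}
=\Theta\,\eth^2\alpha^f .
\]
Thus $N$ and $N^f$ come from the same trace-free tensor on the cut, and
\begin{equation}
N=\Lambda_{u*}N^f,\qquad \alpha=(\Theta\alpha^f)\circ\Lambda_u^{-1}.
\label{e-lor}
\end{equation}
Here $\Lambda_*$ acts on a spin 2 field as on the dyad component of a
covariant tensor. In other words, $N^f$ is the exact news in the Bondi frame
whose angles on the given cut are $f_u$. Since
$|\Lambda_*N^f|\circ\Lambda=\Theta^{-2}|N^f|$, the $L^1$ norm of the news on
a cut is the same in all frames.

We now remove the angular derivatives from Eq.~(\ref{e-Nf}). Define
\begin{align}
\sigma&=\tfrac12q^Aq^B(f_*c)_{AB},&
\tau&=\tfrac12q^Aq^B(f_*\dot c)_{AB},&
v&=q_A(f_*U_0)^A,\nonumber\\
\nu&=\omega^{-2}q^A(f_*Q_1)_A,&
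\eta&=\tfrac12\omega^2q^Aq^B(f_*\dot H)_{AB},&
\rho&=\omega^{-2}\kappa .
\label{e-six}
\end{align}
These fields are algebraic in the input and in the Jacobian matrix of $f$.
With $\varphi=\log\alpha^f$ they satisfy
\begin{equation}
\bar\eth\sigma=\nu,\qquad \eth v=-\eta,\qquad \Delta\varphi=\rho-1 .
\label{e-ell}
\end{equation}
For the first equation, note that in two dimensions the divergence of a
symmetric trace-free covariant tensor is multiplied by $\omega^{-2}$ when the
metric is multiplied by $\omega^2$. The $q^A$ component of the divergence of
$f_*c$ is $\bar\eth\sigma$, and Eq.~(\ref{e-Q1}) gives the result. For the
second, push Eq.~(\ref{e-Hdot}) forward and contract with $q^Aq^B$. Since
$f_*H=\omega^{-2}q$, the right side vanishes and the Lie derivative gives
$2\omega^{-2}\eth v$. For the third, $\omega^2H$ has Gaussian curvature one,
so $D^AD_A\log\omega=\mathcal R/2-\omega^2$. Adding $2D^AD_A\beta_0$ and
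using Eq.~(\ref{e-kappa}) gives $D^AD_A\varphi=\kappa-\omega^2$.

Equations (\ref{e-ell}) involve only the operators of the unit sphere. By
Eq.~(\ref{e-ladder}) they give, in terms of harmonic coefficients,
\begin{align}
Z_0\equiv\bar\eth v&=-\sqrt2\sum_mv_{1m}Y_{1m}
+\sum_{l\ge2,\,m}\sqrt{\frac{l(l+1)}{(l-1)(l+2)}}\;\eta_{lm}Y_{lm},
\nonumber\\
Z_1\equiv\eth\varphi&=-\sum_{l\ge1,\,m}
\frac{\rho_{lm}}{\sqrt{l(l+1)}}\;{}_1Y_{lm},\nonumber\\
Z_2\equiv\eth^2\varphi&=-\sum_{l\ge2,\,m}
\sqrt{\frac{(l-1)(l+2)}{l(l+1)}}\;\rho_{lm}\;{}_2Y_{lm},\nonumber\\
Z_3\equiv\eth\sigma&=-\sum_{l\ge3,\,m}
\sqrt{\frac{(l-2)(l+3)}{(l-1)(l+2)}}\;\nu_{lm}\;{}_3Y_{lm}.
\label{e-Z}
\end{align}
No multiplier in these sums exceeds $\sqrt2$ in modulus.

Finally we have $(f_*U_0)^C=(\bar vq^C+v\bar q^C)/2$ and
$q^A(f_*c)_{AC}=\sigma\bar q_C$. Hence
\[
\tfrac12q^Aq^Bf_*(\mathcal L_{U_0}c)_{AB}
=\tfrac12(\bar v\,\eth\sigma+v\,\bar\eth\sigma)+\sigma\,\eth\bar v .
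\]
Also $\eth^2\alpha^f/\alpha^f=\eth^2\varphi+(\eth\varphi)^2$. Substituting in
Eq.~(\ref{e-Nf}) gives our expression for the news,
\begin{equation}
\boxed{\;2N^f=e^{-2\beta_0}\Big[\tau+\tfrac12(\bar vZ_3+v\nu)
+\sigma\big(\bar Z_0-\tfrac12w_0\big)\Big]+Z_2+Z_1^2 .\;}
\label{e-main}
\end{equation}

The constant in $\varphi$ is needed only for the Bondi time. It is fixed by
$f^*[(\alpha^f)^{-2}d\Omega]=e^{-4\beta_0}d\Omega$, which gives
\begin{equation}
\alpha^f=e^{\varphi_0}\left(\frac{\oint e^{-2\varphi_0}d\Omega}
{\oint_{\rm cut}e^{-4\beta_0}d\Omega}\right)^{1/2},\qquad
\varphi_0=-\sum_{l\ge1,\,m}\frac{\rho_{lm}}{l(l+1)}Y_{lm}.
\label{e-alpha}
\end{equation}
The integral in the denominator is taken in the angles of the code.

\section{Calculating the news}
\label{s-proc}

The formulas above make sense for any bounded input, whether or not it
satisfies the field equations. A hat will denote a numerical quantity. We
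assume that $\det\hat H=\det q$, as is automatic when $\hat H$ is built from
$J$.

\subsection{Procedure}

\begin{enumerate}
\item On each cut, solve Eq.~(\ref{e-belt}) for $\hat f$ and put
$\hat\omega^2=\Jac\hat f$.
\item Form $\hat\kappa$ from its definition in Eq.~(\ref{e-kappa}), and then
the six fields (\ref{e-six}).
\item Evaluate the four sums (\ref{e-Z}).
\item Obtain $\hat N^f$ from Eq.~(\ref{e-main}) and $\hat\alpha^f$ from
Eq.~(\ref{e-alpha}).
\item Advance the three generators $\hat x_i$, and find $\hat\Lambda_u$ from
Eq.~(\ref{e-three}).
\item Obtain $\hat N$ and $\hat\alpha$ from Eq.~(\ref{e-lor}). The computed
Bondi time is $\tilde u_{\rm num}=\int_0^u\hat\alpha\,du'$.
\end{enumerate}
Steps 1 to 4 use one cut only. Steps 5 and 6 refer the result to the Bondi
frame of the initial cut.

\subsection{Computational implementation}

Step 1 needs no derivative of $\hat\mu$. Let $S$ be the Beurling transform,
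the Fourier multiplier of modulus one which takes $\partial_{\bar\zeta}X$ to
$\partial_\zeta X$. For a coefficient $\mu$ of compact support, the iteration
$\gamma\mapsto\mu(1+S\gamma)$ is a contraction in $L^2$ with ratio
$\sup|\mu|<1$. Its fixed point gives the derivatives of a solution directly,
as $\partial_{\bar\zeta}f=\gamma$ and $\partial_\zeta f=1+S\gamma$. For
general $\mu$ one composes two such solutions, one for each hemisphere, with
M\"obius maps \cite{ahlfors}.

We do not require this equation to be solved exactly. Any normalized
quasiconformal map $\hat f$ may be used, for instance a piecewise smooth one
with bounded distortion. Its residual is the value of $J$ at $\scri$ in the
new angles,
\begin{equation}
\tilde J_0=\tfrac12q^Aq^B\hat f_*(\hat\omega^2\hat H)_{AB},\qquad
\epsilon=\|\tilde J_0\|_\infty .
\end{equation}
The exact solution for $\hat H$ has $\epsilon=0$. The sums (\ref{e-Z}) may be
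truncated with a filter $\Pi_L$ which multiplies each term by
$\chi(l(l+1)/L^2)$. Here $\chi$ is a fixed smooth function of compact support
which equals one near zero.

In the partially flat gauge of \cite{mst} we have $H=q$ and $U_0=0$, so $f$
and $\Lambda$ are the identity and $Z_1=-q^AQ_{0A}$. The whole scheme then
reduces to
\begin{equation}
2N=e^{-2\beta_0}\partial_u\partial_\ell J+(q^AQ_{0A})^2+Z_2,\qquad
\rho=e^{-2\beta_0}w_1-|q^AQ_{0A}|^2 .
\label{e-pf}
\end{equation}
The only nonlocal term is $Z_2$, and its $L^2$ error is at most that of
$\rho$.

\section{Analytical tests and results}
\label{s-res}

We say that the input has \emph{error at most $\delta$} if the numerical
fields are measurable and differ from the exact ones by at most $\delta$ at
every point. For grid data, $\delta$ includes the error of interpolation.
Smoothness is assumed only for the exact solution. We fix $2\le p<\infty$.

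\subsection{General solutions}

\begin{theorem}
\label{t-cut}
For each $M$ there are $\delta_0>0$ and $C$, depending only on $M$ and $p$,
with the following property. Suppose that $\|\mathcal S\|_{C^3}\le M$ on a
cut, that the ten input fields have error at most $\delta\le\delta_0$, and
that $\hat f$ has residual $\epsilon\le\delta_0$. Then
\begin{equation}
\|\hat N^f-N^f\|_p+\|\hat\alpha^f-\alpha^f\|_\infty\le C(\delta+\epsilon).
\label{e-bound}
\end{equation}
If the sums (\ref{e-Z}) are filtered, the right side is replaced by
$C(\delta+\epsilon+e_L)$, where $e_L=\sum_j\|Z_j-\Pi_LZ_j\|_{3p}$ is the
truncation error of the exact fields. The constant then depends on $\chi$,
but not on $L$.
\end{theorem}

There is no smallness condition on the gauge or on the radiation. The time
$u$ does not enter, so one constant serves for all cuts on which the bound
$M$ holds. With $p=2$, Eq.~(\ref{e-bound}) controls all the multipoles of the
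news together.

\begin{proof}
By Eqs.~(\ref{e-Qw})--(\ref{e-Q1}), the exact fields $\mathcal A$ and
$\kappa$ are bounded in $C^1$. By Lemma~\ref{l-reg} of the Appendix, $f$ and
$f^{-1}$ are bounded in $C^2$, so $\omega^{\pm1}$ are bounded in $C^1$.

We first compare the two maps. The metric $\hat f_*(\hat\omega^2\hat H)$ has
unit determinant relative to $q$, so its eigenvalues are
$(1+|\tilde J_0|^2)^{1/2}\pm|\tilde J_0|$. Thus $\hat f$, as a map from
$\hat H$ to $q$, has dilatation (the ratio of greatest to least stretching)
at most $1+C\epsilon$. The identity map from $H$ to $\hat H$ has dilatation
at most $1+C\delta$, and $f$ is conformal. It follows that
\[
\psi=f\circ\hat f^{-1}
\]
is a normalized quasiconformal map of the unit sphere whose Beltrami
coefficient is at most $C(\delta+\epsilon)$.

Next consider the six fields (\ref{e-six}) and the two scalars
$e^{-2\beta_0}$ and $w_0$ on the target sphere. Each is a dyad component of
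$f_*(\omega^{2j}X)$, where $j\in\{-1,0,1\}$ and $X$ is a smooth pointwise
function of the input. So $\|X\|_{C^1}\le C$ and
$\|\hat X-X\|_\infty\le C\delta$. By the chain rule,
\[
\hat f_*(\hat\omega^{2j}\hat X)
=(\Jac\psi)^{-j}\,\psi^*\big[f_*(\omega^{2j}\hat X)\big].
\]
The tensor in brackets is uniformly within $C\delta$ of $f_*(\omega^{2j}X)$,
which is bounded in $C^1$. Lemma~\ref{l-near} now shows that each of the
eight fields has error at most $C(\delta+\epsilon)$ in $L^{3p}$.

An elliptic operator $\mathcal P$ of order $k$ on the sphere satisfies
$\|X\|_{W^{k,t}}\le C\|\mathcal PX\|_t$ for $1<t<\infty$ and all $X$
orthogonal to its kernel \cite{taylor}. Apply this to $\bar\eth$ on spin 2,
to $\eth$ on spin 1 and to $\Delta$. Their kernels and cokernels consist of
harmonics with $l\le1$, and the projections onto these are bounded on $L^t$.
Hence the sums (\ref{e-Z}) are bounded linear operators on $L^{3p}$, and
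\[
\|\hat Z_j-Z_j\|_{3p}\le C(\delta+\epsilon),\qquad \|Z_j\|_{3p}\le C .
\]
The right side of Eq.~(\ref{e-main}) is a polynomial of degree three in the
eight fields, the $Z_j$ and their conjugates. H\"older's inequality gives the
bound for $\hat N^f$. The same elliptic estimate bounds
$\hat\varphi_0-\varphi_0$ by $C(\delta+\epsilon)$ in $W^{2,3p}$, and hence in
the maximum norm. Equation (\ref{e-alpha}) then gives the bound for
$\hat\alpha^f$.

For the last statement, regard spin-weighted fields as functions on $SO(3)$,
where $l(l+1)$ is the eigenvalue of the positive Laplacian. The multiplier
theorem of \cite{ss} shows that $\Pi_L$ is bounded on $L^{3p}$ uniformly in
$L$. Write $\Pi_L\hat Z_j-Z_j=\Pi_L(\hat Z_j-Z_j)+(\Pi_LZ_j-Z_j)$ and use
H\"older's inequality as before.
\end{proof}

We now turn to the fixed Bondi frame. Suppose that the numerical generators
are absolutely continuous, start at $\zeta_i$ and satisfy
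\begin{equation}
\left|\frac{d\hat x_i}{du}-U_0(u,\hat x_i)\right|\le\delta .
\label{e-defect}
\end{equation}
This allows for the error in $U_0$ and for the error of the time integrator.

\begin{theorem}
\label{t-frame}
Assume Eq.~(\ref{e-defect}), and the hypotheses of Theorem~\ref{t-cut} with
$\epsilon\le\delta$ on all cuts from $0$ to $u$. Assume also that the Doppler
factor is bounded on these cuts, $B^{-1}\le\omega_G\le B$. There are
$\delta_1>0$ and $C$, depending only on $M$, $B$ and $p$, such that for
$\delta(1+u)\le\delta_1$,
\begin{gather}
{\rm dist}(\hat\Lambda_u,\Lambda_u)\le C\delta(1+u),\qquad
\|\tilde u_{\rm num}-\tilde u\|_\infty\le C\delta(1+u)^2,
\label{e-drift}\\
\|\hat N-N\|_p\le C\delta+C\delta(1+u)\,\|N(u,\cdot)\|_{C^1}.
\label{e-wave}
\end{gather}
The distance is taken in any fixed Riemannian metric on the M\"obius group.
\end{theorem}

The growing term in Eq.~(\ref{e-wave}) is proportional to the signal on the
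same cut. So the drift does not produce a growing false signal after the
radiation has died away.

\begin{proof}
The Jacobian of $\Lambda_u=G_u\circ f_u^{-1}$ is bounded, so $\Lambda_u$ lies
in a fixed compact subset of the group. The differential $DG_u$ is bounded
too. Since $G_u$ is constant along the exact generators,
\[
\frac{d}{du}G_u(\hat x_i)
=DG_u\left(\frac{d\hat x_i}{du}-U_0(u,\hat x_i)\right).
\]
Hence $G_u(\hat x_i)$ is within $C\delta u$ of $\zeta_i$, and $f_u(\hat x_i)$
is within $C\delta u$ of $\Lambda_u^{-1}(\zeta_i)$. By Lemma~\ref{l-near},
$\hat f_u$ is uniformly within $C\delta$ of $f_u$. So $\hat f_u(\hat x_i)$ is
within $C\delta(1+u)$ of $\Lambda_u^{-1}(\zeta_i)$.

The map $\Lambda\mapsto(\Lambda^{-1}\zeta_i)_{i=1}^3$ is a diffeomorphism
from the M\"obius group onto the triples of distinct points. Its inverse is
Lipschitz near any compact set. For small $\delta_1$ this shows that
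$\hat\Lambda_u$ exists, stays in a fixed compact set and satisfies the first
bound. Now
\[
\hat N-N=\hat\Lambda_{u*}(\hat N^f-N^f)
+\big[(\hat\Lambda_u\Lambda_u^{-1})_*N-N\big].
\]
Theorem~\ref{t-cut} bounds the first term and the mean value theorem bounds
the second, which gives Eq.~(\ref{e-wave}). Since $\alpha^f$ is bounded in
$C^1$, the same splitting gives
$\|\hat\alpha-\alpha\|_\infty\le C\delta(1+u)$. Integration in $u$ completes
the proof.
\end{proof}

\subsection{Schwarzschild solution in non-inertial coordinates}

\subsubsection{Rotating, tumbling and distorted coordinates}

Take the Schwarzschild solution with $u=\tilde u$, and let $G_u$ be any
smooth family of orientation preserving diffeomorphisms. This includes the
rotating and tumbling coordinates of \cite{desh}. Here $c=0$, so $\sigma$,
$\tau$ and $\nu$ vanish. Also $\alpha^f=\Theta^{-1}$, so $Z_2+Z_1^2=0$.
Equation (\ref{e-main}) gives $N=0$, as it should.

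This example shows that the fields $\mathcal A$ do not simply supply the
derivatives which occur in Eq.~(\ref{e-std}). If $G_u=f$ is independent of
time, then $H=\omega^{-2}f^*q$, $e^{2\beta_0}=\omega^{-1}$,
$Q_0=d\log\omega$ and $\kappa=\omega^2$. All ten fields involve at most two
derivatives of $f$, whereas the second derivatives of $\omega$ and $\beta_0$
involve three. The latter can be arbitrarily large while the ten fields stay
within $\delta$ of their inertial values.

\subsubsection{An error in the shift}

Now take inertial coordinates, and suppose that the only error is
$\hat U_0^A=\delta\,q^{AB}\partial_BY_{20}$. Our scheme returns $\hat N^f=0$
at all times. Suppose instead that the conformal factor is evolved by the
usual equation
$(\partial_u+\hat U_0^A\partial_A)\log\omega_G=-\frac12D_A\hat U_0^A$. Then it
is a smooth function of $t=\delta u$ and the angles, equal to
$1+3tY_{20}+O(t^2)$. Equation (\ref{e-std}) gives
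\begin{equation}
|\hat N|=\tfrac32\,\delta u\,|\eth^2Y_{20}|+O(\delta^2u^2).
\end{equation}
This false signal reaches a size independent of $\delta$ at a time of order
$1/\delta$. It is quadrupolar, so a filter on high multipoles does not remove
it.

\subsubsection{Accelerated coordinates}

For zero mass, the light cones of an observer with acceleration $a$ give
\cite{nu}
\begin{equation}
ds^2=-(1-2ar\cos\theta)du^2-2du\,dr
+r^2\big[(d\theta+a\sin\theta\,du)^2+\sin^2\theta\,d\phi^2\big].
\end{equation}
The ten fields have their inertial values, except that
$U_0^\theta=-a\sin\theta$ and $w_0=-2a\cos\theta$. Along the generators
$\tan(\theta/2)=e^{-au}\tan(\tilde\theta/2)$ and
$d\log\omega_G/du=a\cos\theta$, so we may take $B=e$ for $au\le1$. Near the
equator the two polar angles differ by an amount of order $au$. On the axis
$\theta=0$,
\[
\tilde u=\frac{e^{au}-1}{a}\ge u+\frac{au^2}{2}.
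\]
The inertial values are an input with error at most $\delta$ both for $a=0$
and for $a=\delta/2$. No method using these fields can tell the two cases
apart. So the rates $\delta u$ and $\delta u^2$ in Eq.~(\ref{e-drift}) cannot
be improved.

\subsection{Robinson-Trautman solution}

In terms of a surface area coordinate, the Robinson-Trautman metric \cite{rt}
with mass parameter $M_0>0$ is
\begin{equation}
ds^2=-\Big(\mathcal K-\frac{2M_0}{rF}\Big)du^2-2F\,du\,dr
-2r\,\partial_AF\,du\,dx^A+r^2q_{AB}dx^Adx^B,
\end{equation}
where $F(u,x^A)>0$ and $\mathcal K=F^2(1+\Delta\log F)$. It is a vacuum
metric if $12M_0\partial_u\log F=-F^2\Delta\mathcal K$. This equation has a
smooth solution for $u\ge0$ for every smooth positive initial value
\cite{chrusciel}. We read off $H=q$ and
\begin{equation}
e^{2\beta_0}=F,\qquad Q_{0A}=-\partial_A\log F,\qquad w_1=F+\Delta F .
\label{e-rt}
\end{equation}
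The other six fields vanish. So $f$ is the identity, $\rho=1+\Delta\log F$,
and Eq.~(\ref{e-main}) gives the exact nonlinear news $2N=\eth^2F/F$.

These solutions let us compare our scheme with every other possible one. Fix
an integer $s\ge3$ and a time $T$. Consider the vacuum solutions, of any
mass, with $\|\mathcal S\|_{C^s}\le M$ on all cuts $0\le u\le T$. A
\emph{method} is any map which takes the numerical input on the whole
interval and returns an estimate of $N^f$ on each cut. Its \emph{worst error}
is the supremum of the $L^p$ error over these solutions, over all inputs with
error at most $\delta$, and over the cuts.

\begin{theorem}
\label{t-opt}
Let $M$ exceed a constant depending only on $s$, and let $\delta$ be small.
Up to constant factors which depend only on $s$, $M$ and $p$, the smallest
possible worst error is
\begin{enumerate}
\item[(a)] $\delta$, for methods which read all ten fields;
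\item[(b)] $\delta^{1-2/s}$, for methods which read only $\mathcal S$;
\item[(c)] at least $\delta^{1-1/(s-1)}$, for methods which read all the
fields except $w_1$.
\end{enumerate}
The lower bounds hold even if the estimate may be compared with the news in
any Lorentz frame.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} In case (a) use Theorem~\ref{t-cut} with $\epsilon=0$.
In case (b), smooth the input on the scale $\lambda=\delta^{1/s}$, using a
partition of unity and a smooth compactly supported kernel which reproduces
polynomials of degree less than $s$. For $j\le2$ the smoothed fields have
$C^j$ error at most $C(\delta\lambda^{-j}+\lambda^{s-j})$. Rescale $H$ to
have the correct determinant, and define $\mathcal A$ by
Eqs.~(\ref{e-Qw})--(\ref{e-Q1}). These equations contain at most two
derivatives, so all ten fields have error at most $C\delta^{1-2/s}$. Now
apply Theorem~\ref{t-cut}.

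\emph{Lower bounds.} Put $z=\cos\theta$ and take
\[
F(0,\cdot)=1+a\cos nz,\qquad 0<a\le\tfrac12,\quad n\ge1,\quad an^s\le1 .
\]
At $u=0$ the norm $\|\mathcal S\|_{C^s}$ is bounded by a constant depending
only on $s$. By Eq.~(\ref{e-rt}), the fields $\beta_0$, $Q_0$ and $w_1$
differ from those of the Schwarzschild solution $F=1$ by at most $Ca$, $Can$
and $Can^2$ respectively. The other fields agree. The solution $F$ depends on
time only through $u/M_0$. For large $M_0$ the same bounds therefore hold on
$[0,T]$, with the constants doubled. Since $\eth^2z=0$ and
$|\eth z|=\sin\theta$, at $u=0$ we have
\[
\|N\|_1\ge\frac{an^2}{3}\oint|\cos nz|\sin^2\theta\,d\Omega
\ge\frac{an^2}{C}.
\]
Here we used that the integral is positive for each $n$ and has a positive
limit as $n\to\infty$.

With a large constant $C_1$, choose in the three cases
\[
\text{(a)}\ \ n=1,\ a=\frac{\delta}{C_1};\qquad
\text{(b)}\ \ n=\lfloor\delta^{-1/s}\rfloor,\ a=\frac{\delta}{C_1};\qquad
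\text{(c)}\ \ n=\lfloor\delta^{-1/(s-1)}\rfloor,\ a=\frac{\delta}{C_1n}.
\]
In each case $an^s\le1$. Also, the Schwarzschild values of the fields which
the method reads are an input with error at most $\delta$ for both
spacetimes. The method returns the same estimate for both. The Schwarzschild
news vanishes, so in one of them the $L^1$ error is at least $\|N\|_1/2$.
This holds in any frame, because $\|N\|_1$ is Lorentz invariant. The $L^p$
norm controls the $L^1$ norm, and $an^2$ has the stated order in each case.
\end{proof}

Part (b) applies to every way of evaluating Eq.~(\ref{e-std}), or its
partially flat form, from the fields $\mathcal S$. Part (c) shows that $w_1$
cannot be left out. Since $U_0=0$ in the examples, part (c) remains true if
the method is also given all angular derivatives of $U_0$ exactly. Auxiliary
variables for these derivatives, as used in \cite{desh}, therefore do not
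restore the order $\delta$.

\section{Conclusions}
\label{s-con}

We have written the Bondi news, in an arbitrary Bondi-Sachs gauge, in terms
of a conformal map and four bounded operators acting on the radial expansion
coefficients of the metric. The resulting scheme needs no angular derivative
of $U$, $\beta$, $J$ or $\omega$, and it does not need $J$ to vanish on the
initial cut. Its error on each cut has the same order as the error of its
input, at all times, with no assumption that this error is smooth. This order
is optimal, and it cannot be reached from the fields of the standard formula.
For example, if the input has error $O(d^2)$ on a grid of spacing $d$, the
news has error $O(d^2)$, provided that $\epsilon$ and $e_L$ are of the same
order. With four bounded derivatives, the best that can be guaranteed from
the standard fields is $O(d)$.

The results concern the extraction alone. The number $\delta$ includes the
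errors in $Q_1$ and $w_1$, and an evolution code obtains $Q$ and $w$ from
equations which do contain angular derivatives. We have not estimated
$\delta$ for any particular code, and we have not implemented the scheme. The
gain at a given resolution will depend on how accurately the code provides
these coefficients. Equation (\ref{e-pf}) needs only one harmonic transform
and its inverse, and it would be the simplest place to measure that gain.

\appendix
\section{Estimates for the angular maps}

We use the following standard facts \cite{ab,ahlfors,aim}.
\begin{enumerate}
\item[(i)] For measurable $\mu$ with $\|\mu\|_\infty<1$, Eq.~(\ref{e-belt})
has a unique normalized solution which is locally in $W^{1,2}$. Such maps are
called quasiconformal. If $\mu=\xi\mu_1$, the value of the solution at each
finite point is holomorphic in the parameter $\xi$.
\item[(ii)] For $k<1$, the normalized maps with $\|\mu\|_\infty\le k$ form a
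compact set under uniform convergence on the sphere. This set contains the
inverse of each of its members.
\item[(iii)] Quasiconformal maps preserve sets of measure zero, and they obey
the chain rule and the change of variables formula.
\item[(iv)] The Beurling transform $S$ is bounded on $L^t(\mathbb C)$ for
$1<t<\infty$.
\item[(v)] If $\mu$ is of class $C^{2,1/2}$, solutions of Eq.~(\ref{e-belt})
obey interior Schauder estimates in $C^{3,1/2}$, and homeomorphic solutions
have positive Jacobian.
\end{enumerate}

\begin{lemma}
\label{l-reg}
If $\det H=\det q$ and $\|H\|_{C^3}\le M$, then the normalized conformal map
$f$ and its inverse are bounded in $C^2$ by a constant depending only on $M$.
\end{lemma}

\begin{proof}
Suppose that the norms tend to infinity along a sequence $H_n$. The
coefficients $\mu_n$ are bounded in $C^3$ on both stereographic patches, and
$|\mu_n|\le k<1$. Along a subsequence, $\mu_n\to\mu$ in $C^{2,1/2}$, and by
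(ii) the $f_n$ converge uniformly to a homeomorphism. By (v), applied in
local charts, they converge in $C^3$. The limit solves Eq.~(\ref{e-belt}) with
coefficient $\mu$, so its Jacobian is positive. Then the inverses converge in
$C^2$ as well, which is a contradiction.
\end{proof}

\begin{lemma}
\label{l-near}
Fix $2\le t<\infty$, an integer $j$ and a type of tensor. There are $k_0>0$
and $C$ such that every normalized quasiconformal map $\psi$ with coefficient
$|\mu|\le k\le k_0$ satisfies ${\rm dist}(\psi(y),y)\le Ck$ and
\begin{equation}
\big\|(\Jac\psi)^j\,\psi^*\hat X-X\big\|_t
\le C\big(\|\hat X-X\|_\infty+k\|X\|_{C^1}\big)
\end{equation}
for all $C^1$ tensor fields $X$ and bounded measurable $\hat X$ of that type.
\end{lemma}

\begin{proof}
We may assume $k>0$. The map $1/\psi(1/\zeta)$ satisfies the same hypotheses
as $\psi$, so it is enough to prove the estimates on the hemisphere
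$|\zeta|\le1$.

For $|\xi|\le1/2$ let $\psi_\xi$ be the normalized map with coefficient
$\xi\mu/k$. By (ii), $\psi_\xi(\zeta)-\zeta$ is uniformly bounded for
$|\zeta|\le3$. By (i) it is holomorphic in $\xi$, and it vanishes at $\xi=0$.
The Schwarz lemma at $\xi=k$ gives
\begin{equation}
|\psi(\zeta)-\zeta|\le Ck\qquad(|\zeta|\le3).
\label{e-sup}
\end{equation}
This proves the first claim. For small $k_0$ it also shows that $\psi$ maps
$|\zeta|\le1$ into $|\zeta|\le2$.

Let $b$ be a smooth function which equals one for $|\zeta|\le2$ and is
supported in $|\zeta|<3$. Put $g=b\,(\psi-\zeta)$. Then
\[
\partial_{\bar\zeta}g-\mu\,\partial_\zeta g=E,\qquad
E=b\mu+(\partial_{\bar\zeta}b-\mu\,\partial_\zeta b)(\psi-\zeta).
\]
The function $E$ is supported in $|\zeta|\le3$, and $|E|\le Ck$. Since $g$ is
in $W^{1,2}$ and has compact support,
$\partial_\zeta g=S\partial_{\bar\zeta}g$. Hence
$\partial_{\bar\zeta}g=\sum_{n\ge0}(\mu S)^nE$ in $L^2$. For any fixed finite
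$t'\ge2$ the series also converges in $L^{t'}$, by (iv), once
$k_0\|S\|_{t'}\le1/2$. So the real Jacobian matrix satisfies
\begin{equation}
\|D\psi-I\|_{L^{t'}(|\zeta|\le2)}\le Ck .
\label{e-D}
\end{equation}
By (ii) the same holds for $\psi^{-1}$. Using this with exponent $2t'+2$, and
changing variables, we get
\[
\int_{|\zeta|\le1}|(D\psi)^{-1}|^{2t'}
\le\int_{|\zeta|\le2}|D(\psi^{-1})|^{2t'}\det D(\psi^{-1})\le C .
\]
Since $(D\psi)^{-1}-I=(D\psi)^{-1}(I-D\psi)$, H\"older's inequality and
Eq.~(\ref{e-D}) with exponent $2t'$ give
\begin{equation}
\|(D\psi)^{-1}-I\|_{L^{t'}(|\zeta|\le1)}\le Ck .
\label{e-Dinv}
\end{equation}

In coordinate components,
$(\Jac\psi)^j\psi^*\hat X=R\cdot(\hat X\circ\psi)$. The matrix $R$ is
$(P/P\circ\psi)^{2j}$ times a fixed polynomial in the entries of $D\psi$ and
$(D\psi)^{-1}$, and this polynomial equals $I$ when $D\psi=I$. Equations
(\ref{e-sup})--(\ref{e-Dinv}), with $t'$ large enough, give
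$\|R-I\|_t\le Ck$ on the hemisphere. By (iii) and Eq.~(\ref{e-sup}),
\[
|\hat X\circ\psi-X|\le C\big(\|\hat X-X\|_\infty+k\|X\|_{C^1}\big)
\]
almost everywhere there. The lemma follows from
$R\cdot(\hat X\circ\psi)-X=R\cdot(\hat X\circ\psi-X)+(R-I)X$.
\end{proof}

\end{document}
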